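\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\title{Lower bounds for moments of Dirichlet $L$-functions by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rudnick and Soundararajan proved that the $2k$-th moment of $L(\frac12,\chi)$,
taken over the non-principal characters to a prime modulus, is at least as large
as conjectured, up to a constant factor. We give a short elementary proof. The
central value is written exactly as a finite character sum with positive weights,
and the $2k$-th power of its modulus is bounded below by a tangent line. Every
term in the resulting average is non-negative, and the only error to be estimated
comes from the principal character.
\end{abstract}

\maketitle

\noindent The moments $\int_1^T|\zeta(\frac12+it)|^{2k}\,dt$ of the Riemann
zeta-function are expected to have order of magnitude $T(\log T)^{k^2}$. The lower
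bound is classical: it is due to Ramachandra \cite{Ram} when $2k$ is a positive
integer, and to Heath-Brown \cite{HB} when $k$ is a positive rational number.

For central values in a family of $L$-functions there are similar predictions, made
precise by Keating and Snaith \cite{KS}. Lower bounds of the predicted size were
found by Rudnick and Soundararajan \cite{RS1,RS2}. For the characters modulo a
prime $q$, they take a short partial sum $A(\chi)$ of the series for
$L(\frac12,\chi)$ and apply H\"older's inequality to
\[
S_1=\sum_{\chi\ne\chi_0}L(\tfrac12,\chi)A(\chi)^{k-1}\overline{A(\chi)}^{\,k}
\qquad\text{and}\qquad
S_2=\sum_{\chi\ne\chi_0}|A(\chi)|^{2k}.
\]
To evaluate $S_1$ they truncate the $L$-series with the P\'olya--Vinogradov
inequality, and estimate the off-diagonal terms with the divisor bound. They then
use the asymptotic formula for $\sum_{n\le y}d_k(n)^2/n$ to bound $S_1$ from below
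and $S_2$ from above. Their method also covers rational $k\ge1$. It was extended to
rational $0<k<1$ by Chandee and Li \cite{CL}, to real $k\ge1$ by Radziwi{\l}{\l}
and Soundararajan \cite{RaS}, and to all real $k>0$ by Heap and Soundararajan
\cite{HS} (see also Gao \cite{Gao}). These extensions use more elaborate Dirichlet
polynomials, and they still require both a twisted first moment and an upper bound
playing the role of that for $S_2$.

In this note we prove the theorem of \cite{RS1} without evaluating $S_1$ and without
bounding $S_2$ from above.

\medskip
\noindent\textbf{Theorem} (Rudnick--Soundararajan)\textbf{.}
\emph{For each natural number $k$, and every prime $q$ sufficiently large in terms
of $k$,}
\[
\sum_{\substack{\chi \bmod q\\ \chi\ne\chi_0}}|L(\tfrac12,\chi)|^{2k}
\gg_k q(\log q)^{k^2}.
\]
\medskip

We start from an identity $L(\frac12,\chi)=F(\chi)$, valid for $\chi\ne\chi_0$, in
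which $F$ is a finite character sum whose coefficients are at least those of $A$.
By the majorant principle for even exponents of Hardy and Littlewood \cite{HL}, the
$2k$-th moment of $F$ over \emph{all} characters is at least that of $A$. For
$k\ge2$ this is useless, since $\chi_0$ alone contributes
$F(\chi_0)^{2k}\asymp q^k$. Our main observation is that the tangent line to
$|F|^{2k}$ at $A$ keeps the positivity, and is only linear in $F$. Removing
$\chi_0$ from it costs just $O_k(q)$.

The facts about characters that we use are orthogonality, and the convergence of
$\sum\chi(n)n^{-s}$ to $L(s,\chi)$ for $\chi\ne\chi_0$ and $s>0$ (see \cite{Dav}).
There is no truncation error, and the proof needs no P\'olya--Vinogradov
inequality, divisor bound, off-diagonal estimate or asymptotic formula.

Several ingredients come from earlier work. The polynomial $A$ and the weight
$A^{k-1}\overline{A}^{\,k}$ are those of \cite{RS1}, and the tangent line
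inequality is a pointwise counterpart of the use of H\"older's inequality there.
The identity for $L(\frac12,\chi)$ is a form of its classical expression in Hurwitz
zeta-functions. Discarding terms by positivity and then removing $\chi_0$ is
familiar from the resonance method, as in the work of Aistleitner, Mahatab, Munsch
and Peyrot \cite{AMMP} to the right of the critical line.

Our argument also gives the extension to rational $k\ge1$ noted in \cite{RS1}, as we
explain after the proof. It relies on the exact orthogonality of characters, and we
make no claim for the other families or the other values of $k$ treated in the
papers cited above.

\begin{proof}[Proof of the Theorem]
For $1\le n\le q$ put
\[
w(n)=\frac1{\sqrt n}
+\sum_{m=1}^\infty\Big(\frac1{\sqrt{mq+n}}-\frac1{\sqrt{mq+q}}\Big),
\qquad\text{and let}\qquad
F(\chi)=\sum_{n\le q}w(n)\chi(n).
\]
The $m$-th term of the series lies between $0$ and $(mq)^{-1/2}-(mq+q)^{-1/2}$.
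These upper bounds telescope to $q^{-1/2}$, so that
\begin{equation}\label{weights}
\frac1{\sqrt n}\le w(n)\le\frac2{\sqrt n}.
\end{equation}
If $\chi\ne\chi_0$ then $\sum_{n\le q}\chi(n)=0$, so for each $m$ the subtracted
term $(mq+q)^{-1/2}$ contributes nothing to $F(\chi)$. What remains is the
Dirichlet series for $L(\frac12,\chi)$, summed in blocks of length $q$. Thus
$F(\chi)=L(\frac12,\chi)$ for $\chi\ne\chi_0$.

Take $x=q^{1/(2k)}$, and write $F=A+B$ with
$A(\chi)=\sum_{n\le x}\chi(n)/\sqrt n$. By \eqref{weights}, $B$ is also a character
sum with non-negative coefficients. The function $t\mapsto|A+tB|^{2k}$ is convex, so
its value at $1$ is at least its value at $0$ plus its derivative at $0$. That is,
\begin{equation}\label{tangent}
|F(\chi)|^{2k}\ge T(\chi):=|A(\chi)|^{2k}
+2k\,|A(\chi)|^{2k-2}\operatorname{Re}\big(\overline{A(\chi)}B(\chi)\big).
\end{equation}

On expanding, $T(\chi)$ is a linear combination of terms $\chi(m)\overline\chi(n)$
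with non-negative coefficients. The sum of such a term over all characters is $0$
or $q-1$, so in bounding $\sum_\chi T(\chi)$ from below we may discard whichever
terms we please. We keep only the terms $m=n\le x$ in $|A(\chi)^k|^2$. For $n\le x$
the coefficient of $\chi(n)$ in $A(\chi)^k$ is $d_k(n)/\sqrt n$, where $d_k(n)$ is
the coefficient of $n^{-s}$ in $\zeta(s)^k$. These $n$ are coprime to $q$, and
therefore
\[
\sum_{\chi\bmod q}T(\chi)\ge(q-1)\sum_{n\le x}\frac{d_k(n)^2}{n}.
\]
At the principal character we have $0\le A(\chi_0)\le2\sqrt x$, and
$F(\chi_0)\le4\sqrt q$ by \eqref{weights}. Hence
\[
T(\chi_0)\le2k\,A(\chi_0)^{2k-1}F(\chi_0)
\le k\,4^{k+1}x^{k}\sqrt q=k\,4^{k+1}q.
\]
Summing \eqref{tangent} over $\chi\ne\chi_0$ now gives
\begin{equation}\label{main}
\sum_{\chi\ne\chi_0}|L(\tfrac12,\chi)|^{2k}
\ge(q-1)\sum_{n\le x}\frac{d_k(n)^2}{n}-k\,4^{k+1}q.
\end{equation}

It remains to see that the sum over $n$ is $\gg_k(\log x)^{k^2}$. This is standard,
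and we include a proof. Put $K=k^2$, so that $d_K(a)=d_k(a)^2$ for squarefree $a$.
Every $n$ is uniquely a product $ab$ of coprime factors with $a$ squarefree and $b$
squarefull. Therefore
\begin{equation}\label{divisor}
\Big(\frac{\log x}{K}\Big)^K
\le\Big(\sum_{n\le x^{1/K}}\frac1n\Big)^K
\le\sum_{n\le x}\frac{d_K(n)}n
\le\Big(\sum_{a\le x}\frac{d_k(a)^2}{a}\Big)
\prod_p\Big(1+\sum_{j\ge2}\frac{d_K(p^j)}{p^j}\Big).
\end{equation}
The factor at $p$ is $(1-1/p)^{-K}-K/p=1+O_k(p^{-2})$, so the product converges.
Since $\log x=(\log q)/(2k)$, the Theorem follows from \eqref{main} and
\eqref{divisor}.
\end{proof}

\noindent\emph{Remark.} For rational $k=r/s\ge1$ keep $x=q^{1/(2k)}$ and, as in
\cite{RS1}, take
\[
A=D^s,\qquad\text{where}\qquad
D(\chi)=\sum_{n\le y}\frac{d_{1/s}(n)\chi(n)}{\sqrt n}
\qquad\text{and}\qquad y=x^{1/s}.
\]
The coefficient of $\chi(n)$ in $A$ lies in $[0,1/\sqrt n]$ and vanishes for $n>x$.
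So $B=F-A$ still has non-negative coefficients, and the bound for $T(\chi_0)$ is
unchanged. Since $|A|^{2k-2}=(D\overline D)^{r-s}$ and $|A|^{2k}=|D^r|^2$, the
coefficients of $T$ are again non-negative. For $n\le y$ the coefficient of
$\chi(n)$ in $D^r$ is $d_k(n)/\sqrt n$, so \eqref{main} holds with $y$ in place of
$x$. Finally, the last inequality in \eqref{divisor} does not require $K$ to be an
integer, and
\[
\Big(\sum_{n\le y}\frac{d_K(n)}n\Big)^{s^2}
\ge\sum_{n\le y}\frac{d_{r^2}(n)}n
\ge\Big(\frac{\log y}{r^2}\Big)^{r^2}.
\]
Thus $\sum_{n\le y}d_k(n)^2/n\gg_k(\log q)^{k^2}$, and the Theorem holds for this
$k$ as well.

\begin{thebibliography}{99}

\bibitem{AMMP} C. Aistleitner, K. Mahatab, M. Munsch and A. Peyrot,
\emph{On large values of $L(\sigma,\chi)$}, Q. J. Math. \textbf{70} (2019),
831--848; arXiv:1803.00760.

\bibitem{CL} V. Chandee and X. Li, \emph{Lower bounds for small fractional moments
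of Dirichlet $L$-functions}, Int. Math. Res. Not. (2013); arXiv:1201.5682.

\bibitem{Dav} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Graduate
Texts in Mathematics 74, Springer, 2000.

\bibitem{Gao} P. Gao, \emph{Bounds for moments of Dirichlet $L$-functions to a fixed
modulus}, arXiv:2103.00149.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{Notes on the theory of series
(XIX): a problem concerning majorants of Fourier series}, Quart. J. Math.
\textbf{6} (1935), 304--315.

\bibitem{HS} W. Heap and K. Soundararajan, \emph{Lower bounds for moments of zeta
and $L$-functions revisited}, Mathematika \textbf{68} (2022), 1--14;
arXiv:2007.13154.

\bibitem{HB} D. R. Heath-Brown, \emph{Fractional moments of the Riemann
zeta-function}, J. London Math. Soc. (2) \textbf{24} (1981), 65--78.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and
$L$-functions at $s=1/2$}, Comm. Math. Phys. \textbf{214} (2000), 91--110.

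\bibitem{RaS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Continuous lower bounds
for moments of zeta and $L$-functions}, Mathematika \textbf{59} (2013), 119--128;
arXiv:1202.1351.

\bibitem{Ram} K. Ramachandra, \emph{Some remarks on the mean value of the Riemann
zeta-function and other Dirichlet series. II}, Hardy--Ramanujan J. \textbf{3}
(1980), 1--24.

\bibitem{RS1} Z. Rudnick and K. Soundararajan, \emph{Lower bounds for moments of
$L$-functions}, Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 6837--6838;
arXiv:math/0502042.

\bibitem{RS2} Z. Rudnick and K. Soundararajan, \emph{Lower bounds for moments of
$L$-functions: symplectic and orthogonal examples}, arXiv:math/0601498.

\end{thebibliography}

\end{document}
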